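\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\begin{document}

\title{There is no universal separable Banach-Lie group}
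\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Pestov from 1992 by showing that no separable Banach-Lie group contains all the others. In fact, we construct continuum many quotients of $\ell_2$ by discrete subgroups, only countably many of which admit a nontrivial continuous morphism into any given separable Banach-Lie group. Using a nonstandard hull, we prove this for every separable target group with a Gleason metric. We show that the answer remains negative for simply connected groups. We also prove that the least density of a Banach-Lie group containing all separable ones is exactly $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pfree}, Pestov constructs a \emph{couniversal} connected separable Banach-Lie group, that is, one which has every connected separable Banach-Lie group as a quotient. In his survey \cite{Parrows}, he asks the dual question: does there exist a \emph{universal} separable Banach-Lie group, that is, one which contains a copy of every separable Banach-Lie group? In this paper, we show that there does not.

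Several neighboring classes do have universal members. By the Banach-Mazur theorem, $C[0,1]$ is universal for the simply connected abelian separable Banach-Lie groups. There is also a universal Polish group (Uspenskij \cite{U}), a universal abelian Polish group (Shkarin \cite{Sh}), and a universal Polish group with a two-sided invariant metric (Doucha \cite{Do}). On the other hand, Johnson and Szankowski \cite{JS} proved that no separable Banach space contains all the others as \emph{complemented} subspaces. The closest earlier result known to us is that of Kania \cite{K}, who used the work of Johnson and Szankowski on factoring operators to show that there is no universal separable Banach algebra. Both of these negative results rest on Banach spaces without the approximation property.

Our main obstruction is of another kind, and it occurs among groups that all have the same Lie algebra. By a \emph{Hilbert torus} we mean the quotient of the additive group of $\ell_2$ by a discrete subgroup; this is a connected abelian Lie group modeled on $\ell_2$. We construct Hilbert tori $T_\alpha$, indexed by the infinite binary sequences $\alpha$, with the following property: if $G$ is any separable Banach-Lie group, then, for all but countably many $\alpha$, \emph{every continuous morphism $T_\alpha\to G$ is trivial} (Theorem \ref{main}). The answer to Pestov's question is therefore negative whether one asks for copies that are Lie subgroups, topological subgroups, or just continuous injective images.

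The discrete subgroups that we use have generators which lie closer and closer to the linear span of their predecessors. Sidney \cite{Si} and Banaszczyk \cite{Ba} used subgroups of this general shape to obtain quotients of Banach spaces with no nontrivial characters. We show that a morphism from such a torus into an abelian group without small subgroups is determined by a modulus of continuity and by its restriction to finitely many circles. We then let the construction branch, in such a way that no two branches can share this information.

To pass from abelian targets to arbitrary ones, we need an adjoint representation, but we do not need a manifold. We work with any group that has a \emph{Gleason metric}, a notion from the solution of Hilbert's fifth problem (see \cite{T}). Every subgroup of a Banach-Lie group has such a metric. The role of the Lie algebra is played by a Banach space obtained from a nonstandard hull of the group at an infinitesimal scale.

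One might hope to rescue universality by considering only simply connected groups, or only Lie algebras. We show that this fails already for Heisenberg groups (Theorem \ref{heis}). Here the linear part of the argument follows Kania's idea of recording a bilinear form in a nilpotent algebra, together with the counting argument of \cite{JS}. The hull and a lifting theorem of Godefroy and Kalton \cite{GK} allow us to apply it to targets with no linear structure. Finally, all of our bounds are stated in terms of the density of the target, and we show that $2^{\aleph_0}$ is exactly the least density of a Banach-Lie group containing all the separable ones (Theorem \ref{least}).

From nonstandard analysis we need only transfer and standard parts, so an ultrapower by a nonprincipal ultrafilter on the natural numbers will do. Our reference for Banach-Lie groups is \cite{Bo}.

\section{Gleason metrics}

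All topological groups are Hausdorff, and Banach spaces are real unless we say otherwise. For a topological space $X$, we let $\dens(X)$ be the least \emph{infinite} cardinal $\kappa$ such that $X$ has a dense subset of size at most $\kappa$. A topological group is \emph{NSS} if some neighborhood of the identity contains no nontrivial subgroup. When a left-invariant metric $d$ on a group is given, we write $|g|:=d(g,1)$. Thus $|g^{-1}|=|g|$ and $|gh|\leq |g|+|h|$.

\begin{df}[see \cite{T}]
A compatible left-invariant metric on a topological group $G$ is a \emph{Gleason metric} if there is $C\geq 1$ such that, for all $g,h\in G$ and all integers $n\geq 1$:
\begin{enumerate}
\item[(G1)] if $n|g|\leq 1/C$, then $|g^n|\geq n|g|/C$;
\item[(G2)] if $|g|,|h|\leq 1/C$, then $|ghg^{-1}h^{-1}|\leq C|g||h|$.
\end{enumerate}
\end{df}

The restriction of a Gleason metric to a subgroup is again a Gleason metric. Rosendal \cite{R} showed that the metrics satisfying (G1) are exactly his \emph{minimal} metrics, and Ando, Doucha and Matsuzawa \cite{ADM} showed that the exponential length on a connected Banach-Lie group gives a minimal metric. The next lemma is thus essentially known, but we include the short proof.

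\begin{lemma}\label{lie}
Every Banach-Lie group has a Gleason metric.
\end{lemma}

\begin{proof}
Let $G$ be a Banach-Lie group with Lie algebra $\g$. For small $x,y\in \g$, set $x*y:=\log(\exp x\exp y)$ and $c(x,y):=x*y*(-x)*(-y)$. The maps $x*y-x-y$ and $c(x,y)$ are analytic and vanish when $x=0$ or $y=0$. Hence there are $K,\rho>0$ with $2K\rho\leq 1$ such that $\exp$ maps $\{x : \|x\|<2\rho\}$ homeomorphically onto an open set and
$$\|x*y-x-y\|\leq K\|x\|\|y\|,\qquad \|c(x,y)\|\leq K\|x\|\|y\|$$
whenever $\|x\|,\|y\|<2\rho$. With the convention $\inf\emptyset=\infty$, set
$$|g|:=\min\Big(\rho,\ \inf\Big\{\sum_i\|x_i\| \ : \ g=\exp x_1\cdots \exp x_n\Big\}\Big).$$
This function is symmetric and subadditive. If $\sum_i\|x_i\|<\rho$, then $\exp x_1\cdots\exp x_n=\exp y$ for some $y$ with $\|y\|\leq 2\sum_i\|x_i\|$. This follows by induction on $n$, since $\|y*x\|\leq \|y\|+2\|x\|$ for $\|x\|,\|y\|<2\rho$. Consequently, every $g$ with $|g|<\rho$ is of the form $\exp x$ with $\|x\|<2\rho$, and
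$$\tfrac12\|x\|\leq |\exp x|\leq \|x\| \quad\text{ whenever }\|x\|<2\rho.$$
So $d(g,h):=|g^{-1}h|$ is a compatible left-invariant metric.

Now let $g=\exp x$ and $h=\exp y$, where $\|x\|,\|y\|<2\rho$. If $n|g|<\rho$, then $\|nx\|<2\rho$, whence $|g^n|\geq n\|x\|/2\geq n|g|/2$. Also, $|ghg^{-1}h^{-1}|\leq\|c(x,y)\|\leq 4K|g||h|$. Thus any $C>\max(2,4K,1/\rho)$ works.
\end{proof}

\begin{lemma}\label{lip}
Suppose that $G$ has a Gleason metric.
\begin{enumerate}
\item $G$ is NSS.
\item If $E$ is a Banach space and $\phi:E\to G$ is a continuous morphism, then there is $L>0$ such that $|\phi(x)|\leq L\|x\|$ for all $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{escape}
|g|,|g^2|,\ldots,|g^n|<\frac{1}{2C^2}\quad\Longrightarrow\quad n|g|\leq \frac1C.
\end{equation}
We may assume that $g\neq 1$. Let $m:=\lfloor 1/(C|g|)\rfloor\geq 1$. Then $1/(2C)\leq m|g|\leq 1/C$, so $|g^m|\geq 1/(2C^2)$ by (G1). Hence $m>n$, which proves \eqref{escape}. Part (1) follows at once.

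For (2), take $\delta>0$ such that $|\phi(x)|<1/(2C^2)$ whenever $\|x\|\leq\delta$. If $0<\|x\|\leq \delta$, then \eqref{escape} with $n=\lfloor\delta/\|x\|\rfloor$ gives $|\phi(x)|\leq 2\|x\|/(C\delta)$. The same bound holds for all $x$, because $|\phi(x)|\leq k|\phi(x/k)|$ for all $k\geq 1$.
\end{proof}

\section{An infinitesimal hull}

In this section, $G$ is a group with a Gleason metric $d$ with constant $C$. We set $B:=\{g\in G : |g|\leq 1/C\}$ and let $G_1$ be the subgroup generated by $B$. Since $G_1$ is open, it contains every connected subgroup of $G$. By (G2), we have
\begin{equation}\label{conj}
|ghg^{-1}|\leq 2|h|\quad\text{ for all }g,h\in B.
\end{equation}

Fix an infinite positive hyperinteger $\nu$. We take the metric nonstandard hull of $G$, as in Goldbring \cite{Go}, but with respect to the rescaled metric $\nu d$. For locally compact groups, this is the way Hirschfeld \cite{H} obtains the Lie algebra. Set
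$$G_f:=\{h\in G^* \ : \ \nu|h| \text{ is finite}\},\qquad G_\mu:=\{h\in G^* \ : \ \nu|h|\approx 0\}.$$
These are subgroups of $G^*$, and $G_\mu$ contains all commutators of elements of $G_f$ by (G2). So $G_\mu$ is normal in $G_f$, and $\hat G:=G_f/G_\mu$ is abelian. We write $\hat G$ additively, let $[h]$ denote the class of $h\in G_f$, and set $N([h]):=\st(\nu|h|)$. The function $N$ is symmetric and subadditive, and it vanishes only at $0$.

For $v\in\hat G$, set $\|v\|:=\lim_n N(nv)/n$; the limit exists by subadditivity. By (G1), we have
$$N(v)/C\leq \|v\|\leq N(v).$$
Moreover, $\|v+w\|\leq\|v\|+\|w\|$, and $\|nv\|=|n|\|v\|$ for $n\in\Z$. It follows that $\hat G$ is torsion-free and that $\|\cdot\|$ extends to a norm on the rational vector space $\hat G\otimes\Q$. The completion of this space is a real Banach space containing $\hat G$, which we denote by $\fL(G)$. We give $\GL(\fL(G))$ the operator norm topology.

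\begin{lemma}\label{ad}
There is a continuous morphism $\Ad:G_1\to\GL(\fL(G))$ such that $\Ad_g[h]=[ghg^{-1}]$ for all $g\in G_1$ and $h\in G_f$. Moreover,
$$\|\Ad_g-\Ad_{g'}\|\leq 2C\,d(g,g')\quad\text{ for all }g,g'\in B.$$
\end{lemma}

\begin{proof}
By \eqref{conj} and transfer, the elements of $B$ normalize $G_f$ and $G_\mu$. So $G_1$ acts on $\hat G$ by the stated formula. For $g\in B$ and $v\in\hat G$, (G2) gives $N(\Ad_gv-v)\leq C|g|N(v)$. Applying this to the multiples of $v$, we obtain $\|\Ad_gv-v\|\leq C|g|\|v\|$. Hence the action extends to an action on $\fL(G)$ by bounded operators, with $\|\Ad_g-I\|\leq C|g|\leq 1$ for $g\in B$. In particular, $\Ad$ is continuous.

Let $g,g'\in B$. If $d(g,g')\leq 1/C$, then
$$\|\Ad_g-\Ad_{g'}\|\leq\|\Ad_g\|\,\|I-\Ad_{g^{-1}g'}\|\leq 2C\,d(g,g').$$
Otherwise, $\|\Ad_g-\Ad_{g'}\|\leq 2\leq 2C\,d(g,g')$.
\end{proof}

Suppose that $E$ is a Banach space and that $\phi:E\to G$ is a continuous morphism. By Lemma \ref{lip}, we can define
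$$D\phi:E\to\fL(G),\qquad D\phi(x):=[\phi(x/\nu)].$$
This map is additive and Lipschitz, so it is a bounded linear operator. For $g\in G_1$, we clearly have $D(g\phi g^{-1})=\Ad_g\circ D\phi$.

\begin{lemma}\label{unique}
If $\phi,\psi:E\to G$ are continuous morphisms and $D\phi=D\psi$, then $\phi=\psi$.
\end{lemma}

\begin{proof}
Take $L$ for $\phi$ as in Lemma \ref{lip}. It is enough to show that $\phi(x)=\psi(x)$ when $L\|x\|\leq 1/C$. Set $a:=\phi(x/\nu)$, $b:=\psi(x/\nu)$ and $c:=ab^{-1}$. Then $\nu|c|\approx 0$, and $a^i\in B^*$ for $0\leq i\leq\nu$. We have
$$a^{i+1}b^{-(i+1)}=(a^ica^{-i})(a^ib^{-i}),$$
so \eqref{conj} and internal induction yield $|a^\nu b^{-\nu}|\leq 2\nu|c|\approx 0$. Since $a^\nu b^{-\nu}=\phi(x)\psi(x)^{-1}$ is standard, it equals $1$.
\end{proof}

\begin{cor}\label{central}
If $g\in G_1$ and $\Ad_g=I$, then $g$ centralizes the image of every continuous morphism from a Banach space into $G$.
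\end{cor}

\begin{proof}
Apply Lemma \ref{unique} to $\phi$ and $g\phi g^{-1}$.
\end{proof}

\section{Hilbert tori}

For $k\geq 1$, set $m_k:=100k^3$ and let $H_k$ be the Euclidean space $\R^{m_k}$, with standard basis $e_{k,1},\ldots,e_{k,m_k}$. Let $\cH\cong\ell_2$ be the Hilbert sum of the spaces $H_k$. We set $F_n:=H_1\oplus\cdots\oplus H_n\subseteq\cH$, with $F_0:=\{0\}$.

\begin{lemma}\label{code}
For each $k\geq 1$, there are vectors $v_{k+1,1},\ldots,v_{k+1,m_{k+1}}\in H_k$ such that
$$\dist\Big(\sum_i a_iv_{k+1,i},\ \tfrac1k\Z^{m_k}\Big)\geq 1$$
for every $a\in\Z^{m_{k+1}}$ whose Euclidean norm satisfies $0<\|a\|<k+1$.
\end{lemma}

\begin{proof}
Write $m:=m_k$. Choose the vectors independently and uniformly from $[0,1/k)^m$. For a fixed nonzero integer vector $a$, the sum $\sum_i a_iv_{k+1,i}$ is uniformly distributed modulo $\frac1k\Z^m$. The unit ball of $\R^m$ has volume at most
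$$e^{m/2}\int_{\R^m}e^{-m\|x\|^2/2}\,dx=(2\pi e/m)^{m/2}.$$
So the required inequality fails for $a$ with probability at most
$$(2\pi e k^2/m)^{m/2}\leq 2^{-m}=2^{-100k^3}.$$
If $\|a\|<k+1$, then $\sum_i|a_i|\leq\|a\|^2<4k^2$. Since $2m_{k+1}+1\leq 1601k^3\leq 2^{11k}$, the number of such $a$ is at most $(2m_{k+1}+1)^{4k^2}\leq 2^{44k^3}$. Thus, with positive probability, the inequality holds for all of them.
\end{proof}

Fix such vectors. Fix also an enumeration $w_1,w_2,\ldots$ of the finite rational linear combinations of the vectors $e_{k,i}$. For $k\geq 2$, let $w_{k,i}$ be the orthogonal projection of $w_i$ onto $F_{k-2}$.

Let $\Omega$ be the set of all sequences $\alpha=(\alpha_k)_{k\geq 1}$ of zeros and ones. For $\alpha\in\Omega$, $k\geq 1$ and $1\leq i\leq m_k$, we define
$$\gamma^\alpha_{1,i}:=e_{1,i},\qquad \gamma^\alpha_{k,i}:=\tfrac1k e_{k,i}+v_{k,i}+\alpha_kw_{k,i}\quad(k\geq 2).$$
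The three summands lie in $H_k$, $H_{k-1}$ and $F_{k-2}$ respectively. In particular, the vectors $\gamma^\alpha_{k,i}$ with $k\leq n$ form a basis of $F_n$. We let $\Gamma_\alpha$ be the subgroup of $\cH$ generated by all the vectors $\gamma^\alpha_{k,i}$.

\begin{lemma}\label{discrete}
Every nonzero element of $\Gamma_\alpha$ has a component of norm at least $1$ in some $H_k$. In particular, $\Gamma_\alpha$ is discrete.
\end{lemma}

\begin{proof}
Let $\gamma=\sum a_{k,i}\gamma^\alpha_{k,i}$ be nonzero, and let $n$ be largest such that $a:=(a_{n,i})_i\neq 0$. The component of $\gamma$ in $H_n$ is $a/n$, so we are done if $\|a\|\geq n$. Otherwise $n\geq 2$, and the component of $\gamma$ in $H_{n-1}$ is
$$\sum_i a_{n,i}v_{n,i}+\frac{1}{n-1}\sum_j a_{n-1,j}e_{n-1,j}.$$
This has norm at least $1$ by Lemma \ref{code}.
\end{proof}

We thus have Hilbert tori $T_\alpha:=\cH/\Gamma_\alpha$. The rational span of $\Gamma_\alpha$ is dense in $\cH$, so \emph{the torsion elements of $T_\alpha$ are dense}. We will identify a continuous morphism defined on $T_\alpha$ with the corresponding morphism defined on $\cH$, which is trivial on $\Gamma_\alpha$.

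\medskip

\noindent\textbf{Abelian targets}

\medskip

\begin{lemma}\label{circles}
If $A$ is an abelian NSS group, then there are at most $\dens(A)$ continuous morphisms $\R/\Z\to A$.
\end{lemma}

\begin{proof}
Write $A$ additively. Let $V$ be a symmetric open neighborhood of $0$ such that $V+V$ contains no nontrivial subgroup, and let $S\subseteq A$ be dense with $|S|\leq\dens(A)$. The sets $s+V$, for $s\in S$, cover $A$. So, given a continuous morphism $c:\R/\Z\to A$, there are $M\geq 1$ and $s_1,\ldots,s_M\in S$ such that $c$ maps $[\frac{j-1}{M},\frac jM]$ into $s_j+V$ for each $j$. If the same finite sequence works for $c$ and $c'$, then the image of $c-c'$ is a subgroup contained in $V+V$, whence $c=c'$.
\end{proof}

\begin{prop}\label{abelian}
Suppose that $A$ is an abelian NSS group. Then there are at most $\dens(A)$ elements $\alpha\in\Omega$ for which there is a nontrivial continuous morphism $T_\alpha\to A$.
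\end{prop}

\begin{proof}
Let $\Omega_A$ be the set of such $\alpha$, and choose a nontrivial continuous morphism $\phi_\alpha:T_\alpha\to A$ for each $\alpha\in\Omega_A$. Fix a symmetric open neighborhood $V$ of $0$ in $A$ such that $V+V+V$ contains no nontrivial subgroup.

Let $\alpha\in\Omega_A$. The closure of $V+V$ is contained in $V+V+V$, so it does not contain the image of $\phi_\alpha$. Since the vectors $w_i$ are dense in $\cH$, we can choose $i$ such that
\begin{equation}\label{large}
\phi_\alpha(w_i)\notin V+V.
\end{equation}
By continuity, we can then choose $n\geq i$ such that $w_i\in F_{n-1}$ and
\begin{equation}\label{small}
\phi_\alpha(\tfrac tk e_{k,j})\in V\quad\text{ for all }k>n,\ j\leq m_k \text{ and } t\in[0,1].
\end{equation}
The \emph{code} of $\alpha$ consists of the numbers $i$ and $n$, the digits $\alpha_1,\ldots,\alpha_n$, and the finitely many morphisms
$$\R/\Z\to A,\qquad t\mapsto\phi_\alpha(t\gamma^\alpha_{k,j})\qquad(k\leq n,\ j\leq m_k).$$
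By Lemma \ref{circles}, there are at most $\dens(A)$ possible codes. It thus suffices to show that distinct elements of $\Omega_A$ have distinct codes.

Suppose that $\alpha\neq\beta$ have the same code. Let $l$ be least such that $\alpha_l\neq\beta_l$, so $l>n$. We may assume that $\alpha_l=0$ and $\beta_l=1$. Set $\theta:=\phi_\alpha-\phi_\beta:\cH\to A$.

\medskip

\noindent\textbf{Claim:} $\theta$ vanishes on $F_{l-1}$.

\medskip

\noindent\textbf{Proof of claim:} Since the codes agree, $\theta$ vanishes on each line $\R\gamma^\alpha_{k,j}$ with $k\leq n$, and hence on $F_n$. Now suppose that $n<k<l$ and that $\theta$ vanishes on $F_{k-1}$. Fix $j\leq m_k$. As $\alpha_k=\beta_k$, the vector $\gamma:=\gamma^\alpha_{k,j}=\gamma^\beta_{k,j}$ lies in $\Gamma_\alpha\cap\Gamma_\beta$, so $t\mapsto\theta(t\gamma)$ has period $1$. Moreover, $\gamma-\frac1ke_{k,j}\in F_{k-1}$. For $t\in[0,1]$, condition \eqref{small} for $\alpha$ and for $\beta$ therefore gives
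$$\theta(t\gamma)=\theta(\tfrac tk e_{k,j})\in V+V.$$
So the subgroup $\theta(\R\gamma)$ is contained in $V+V$ and must be trivial. As $j$ was arbitrary, $\theta$ vanishes on $F_k$. The claim follows by induction.

\medskip

Note that $i\leq n<l\leq m_l$, and that $w_{l,i}=w_i$ because $w_i\in F_{n-1}\subseteq F_{l-2}$. Setting $v:=v_{l,i}$ and $u:=\frac1le_{l,i}$, we thus have $u+v\in\Gamma_\alpha$ and $u+v+w_i\in\Gamma_\beta$. By \eqref{small},
$$\phi_\alpha(v)=-\phi_\alpha(u)\in V\qquad\text{and}\qquad\phi_\beta(v+w_i)=-\phi_\beta(u)\in V.$$
Since $v+w_i\in F_{l-1}$, the claim yields
$$\phi_\alpha(w_i)=\phi_\beta(v+w_i)-\phi_\alpha(v)\in V+V,$$
contradicting \eqref{large}.
\end{proof}

\begin{rmk}
In particular, there is no universal abelian NSS Polish group. The NSS hypothesis cannot be dropped from Proposition \ref{abelian}, since Shkarin's group \cite{Sh} contains every $T_\alpha$.
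\end{rmk}

\medskip

\noindent\textbf{General targets}

\medskip

Let $\Omega_0$ be the set of $\alpha\in\Omega$ such that every continuous morphism $T_\alpha\to\Cx^\times$ is trivial. By Proposition \ref{abelian}, the set $\Omega\setminus\Omega_0$ is countable.

\begin{lemma}\label{norep}
Suppose that $\alpha\in\Omega_0$ and that $Y$ is a Banach space. Then every norm-continuous morphism $\pi:T_\alpha\to\GL(Y)$ is trivial.
\end{lemma}

\begin{proof}
We may assume that $Y\neq\{0\}$ and, after complexifying, that $Y$ is complex. Let $\mathcal{A}$ be the commutative unital Banach algebra generated by $\pi(T_\alpha)$. For each character $\chi$ of $\mathcal{A}$, the map $\chi\circ\pi:T_\alpha\to\Cx^\times$ is a continuous morphism, and so is trivial.

Let $t\in T_\alpha$ have finite order $q$, and set $s:=I+\pi(t)+\cdots+\pi(t)^{q-1}$. Every character of $\mathcal{A}$ takes the value $q$ at $s$, so $s$ is invertible. Since $(\pi(t)-I)s=0$, we get $\pi(t)=I$. The torsion elements of $T_\alpha$ are dense, so $\pi$ is trivial.
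\end{proof}

\begin{thm}\label{main}
Suppose that $G$ is a Banach-Lie group or, more generally, a topological group with a Gleason metric. Then there are at most $\dens(G)$ elements $\alpha\in\Omega$ for which there is a nontrivial continuous morphism $T_\alpha\to G$.
\end{thm}

\begin{proof}
By Lemma \ref{lie}, $G$ has a Gleason metric in either case. Let $\alpha\in\Omega_0$ and let $\phi:T_\alpha\to G$ be a continuous morphism. The image of $\phi$ is connected, so it lies in $G_1$. By Lemmas \ref{ad} and \ref{norep}, $\Ad\circ\phi$ is trivial. By Corollary \ref{central}, the image of $\phi$ therefore centralizes the image of every continuous morphism $\cH\to G$.

Let $A$ be the subgroup of $G$ generated by the images of all continuous morphisms $T_\alpha\to G$, as $\alpha$ ranges over $\Omega_0$. By the previous paragraph, $A$ is abelian. It is NSS by Lemma \ref{lip}, and $\dens(A)\leq\dens(G)$ because $G$ is metrizable. By Proposition \ref{abelian}, at most $\dens(G)$ of the tori $T_\alpha$ with $\alpha\in\Omega_0$ map nontrivially into $G$. Since $\Omega\setminus\Omega_0$ is countable, the theorem follows.
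\end{proof}

As $\Omega$ is uncountable, we obtain the answer to Pestov's question.

\begin{cor}
There is no universal separable Banach-Lie group. In fact, for every separable Banach-Lie group $G$, there is a Hilbert torus which admits no nontrivial continuous morphism into $G$.
\end{cor}

Fixing a different model space does not help.

\begin{cor}
Suppose that $X$ is an infinite-dimensional separable Banach space, and that $G$ is a group with a Gleason metric and $\dens(G)<2^{\aleph_0}$. Then there is a discrete subgroup $\Gamma$ of $X$ such that no continuous morphism $X/\Gamma\to G$ is injective.
\end{cor}

\begin{proof}
By Dvoretzky's theorem and Mazur's method of constructing basic sequences (see \cite{AK}), there are linear maps $J_k:H_k\to X$, with $\|x\|\leq\|J_kx\|\leq 2\|x\|$, whose images form a Schauder decomposition of a closed subspace $Y$ of $X$. We use these maps to regard $\bigcup_nF_n$ as a dense subspace of $Y$. The projections of $Y$ onto the spaces $H_k$ are uniformly bounded, so each $\Gamma_\alpha$ is discrete in $Y$ by Lemma \ref{discrete}.

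After that lemma, the only facts that we used about the norm of $\cH$ were that $\bigcup_nF_n$ is dense and that the vectors $e_{k,j}$ form a bounded set. Both hold in $Y$, so Theorem \ref{main} holds for the groups $Y/\Gamma_\alpha$. Hence, for some $\alpha$, every continuous morphism $X/\Gamma_\alpha\to G$ is trivial on $Y/\Gamma_\alpha$.
\end{proof}

\section{Simply connected groups}

The tori $T_\alpha$ are all locally isomorphic, so they say nothing about universality for Lie algebras or for simply connected groups. By the Banach-Mazur theorem, a counterexample in that setting cannot be abelian. We now show that nilpotency class two is enough.

For a separable reflexive Banach space $E$ with dual $E'$, let $\Heis(E)$ be the space $E\times E'\times\R$ with the multiplication
$$(x_1,y_1,t_1)(x_2,y_2,t_2):=(x_1+x_2,\ y_1+y_2,\ t_1+t_2+y_2(x_1)).$$
This is a contractible separable Banach-Lie group with center $\{0\}\times\{0\}\times\R$, and
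\begin{equation}\label{heisconj}
(x,0,0)(0,y,t)(x,0,0)^{-1}=(0,y,t+y(x)).
\end{equation}

Recall that a pointed metric space $M$ has a \emph{Lipschitz-free space} $\cF(M)$. This is a Banach space with an isometric embedding $\delta:M\to\cF(M)$ that sends the base point to $0$ and whose image spans a dense subspace. Every Lipschitz map $r$ from $M$ into a Banach space that vanishes at the base point is of the form $Q\circ\delta$ for a bounded linear operator $Q$. Note that $\dens(\cF(M))\leq\dens(M)$.

\begin{fact}[Godefroy and Kalton \cite{GK}, Section 3]\label{gk}
Let $Q:Y\to E$ be a bounded linear operator between Banach spaces, where $E$ is separable. If $Q$ has a Lipschitz right inverse, then it has a bounded linear right inverse.
\end{fact}

\begin{lemma}\label{compl}
Let $G$ be a group with a Gleason metric, and let $B\subseteq G$ be as in Section 3, with base point $1$. Suppose that some continuous morphism $\phi:\Heis(E)\to G$ is nontrivial on the center. Then $E$ is isomorphic to a complemented subspace of $\cF(B)$.
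\end{lemma}

\begin{proof}
Consider the morphisms $\phi_1:E\to G$ and $\phi_2:E'\times\R\to G$ given by $\phi_1(x):=\phi(x,0,0)$ and $\phi_2(y,t):=\phi(0,y,t)$. By Lemma \ref{unique}, applied to $t\mapsto\phi_2(0,t)$ and the trivial morphism, the vector $z:=D\phi_2(0,1)\in\fL(G)$ is nonzero. Take a bounded linear functional $f$ on $\fL(G)$ with $f(z)=1$. Define $r:B\to E''=E$ by
$$r(g)(y):=f\big((\Ad_g-I)D\phi_2(y,0)\big)\qquad(y\in E').$$
Then $r(1)=0$, and $r$ is Lipschitz by Lemma \ref{ad}. So $r=Q\circ\delta$ for a bounded operator $Q:\cF(B)\to E$.

Choose $\rho>0$ such that $\phi_1(x)\in B$ whenever $\|x\|\leq\rho$. By \eqref{heisconj},
$$\Ad_{\phi_1(x)}D\phi_2(y,0)=D\phi_2(y,y(x))=D\phi_2(y,0)+y(x)z,$$
whence $r(\phi_1(x))=x$ for $\|x\|\leq\rho$. Define $\sigma:E\to\cF(B)$ by $\sigma(0):=0$ and
$$\sigma(x):=\frac{\|x\|}{\rho}\,\delta\Big(\phi_1\Big(\frac{\rho x}{\|x\|}\Big)\Big)\qquad(x\neq 0).$$
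By Lemma \ref{lip}, $\sigma$ is the positively homogeneous extension of a Lipschitz map on a sphere, so it is Lipschitz. Also, $Q\circ\sigma$ is the identity of $E$. By Fact \ref{gk}, $Q$ has a bounded linear right inverse $S$. Then $SQ$ is a projection of $\cF(B)$ onto the copy $S(E)$ of $E$.
\end{proof}

We need two classical facts about subspaces of $\ell_p$. The first says that the compact approximation property can fail.

\begin{fact}[Szankowski \cite{Sz}; see \cite{LT}, Section 1.g]\label{cap}
For each $p\in(1,2)$, there are a closed subspace $E_p$ of $\ell_p$ and a compact set $K_p\subseteq E_p$ such that no compact operator $T:E_p\to E_p$ satisfies $\|Tx-x\|\leq 1$ for all $x\in K_p$.
\end{fact}

\begin{fact}[Pitt's theorem; see \cite{AK}, Theorem 2.1.4]\label{pitt}
If $1\leq p<q<\infty$, then every bounded operator from a closed subspace of $\ell_q$ into $\ell_p$ is compact.
\end{fact}

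Fix $E_p$ and $K_p$ as in Fact \ref{cap}. The following is the argument of Johnson and Szankowski \cite{JS}, which we repeat in order to keep track of the density.

\begin{lemma}\label{js}
If $Y$ is a Banach space, then $E_p$ is isomorphic to a complemented subspace of $Y$ for at most $\dens(Y)$ values of $p\in(1,2)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is an integer $M\geq 1$ such that, for more than $\dens(Y)$ values of $p$, there are operators $S_p:E_p\to Y$ and $Q_p:Y\to E_p$ of norm at most $M$ with $Q_pS_p=I$. Set $\eta:=1/(M(M^2+1))$. The nonempty compact subsets of $Y$, with the Hausdorff metric, form a space of density at most $\dens(Y)$. So there are two such values $p<q$ for which $S_p(K_p)$ and $S_q(K_q)$ are at Hausdorff distance less than $\eta$.

By Fact \ref{pitt}, $Q_pS_q$ is compact, and hence so is $T:=Q_pS_qQ_qS_p$. Given $x\in K_p$, take $x_1\in K_q$ with $\|S_px-S_qx_1\|<\eta$. Then
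$$Tx-x=Q_p(S_qQ_q-I)(S_px-S_qx_1)$$
has norm at most $1$. This contradicts the choice of $K_p$.
\end{proof}

\begin{thm}\label{heis}
Suppose that $G$ is a Banach-Lie group or, more generally, a topological group with a Gleason metric. Then, for all but at most $\dens(G)$ values of $p\in(1,2)$, every continuous morphism $\Heis(E_p)\to G$ is trivial on the center.
\end{thm}

\begin{proof}
Combine Lemmas \ref{lie}, \ref{compl} and \ref{js}, noting that $\dens(\cF(B))\leq\dens(G)$.
\end{proof}

\begin{rmk}
For Lie algebras the hull is not needed, and the target may be any separable Fr\'echet space $\g$ with a continuous Lie bracket. Let $s_1\leq s_2\leq\cdots$ be seminorms defining the topology of $\g$, and let $Y_n$ be the separable Banach space obtained by completing $\g/\ker s_n$. Suppose that $j$ is a continuous morphism from the Lie algebra of $\Heis(E_p)$ into $\g$ with $j(0,0,1)\neq0$. Take a continuous linear functional $f$ with $f(j(0,0,1))=1$. For some $n$ and $c$, we have $|f([a,b])|\leq c\,s_n(a)s_n(b)$ for all $a,b\in\g$. Then $Q(a)(y):=f([a,j(0,y,0)])$ defines a bounded operator $Q:Y_n\to E_p$ with $Q(j(x,0,0))=x$. By Lemma \ref{js}, this can happen for only countably many $p$. In particular, there is no universal separable Banach-Lie algebra, even if we do not ask that it come from a Lie group.
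\end{rmk}

Both Theorem \ref{main} and Theorem \ref{heis} use the commutator estimate (G2), through the representation $\Ad$. We do not know whether it is needed.

\begin{question}
Is there a Polish group with a minimal metric, or at least an NSS Polish group, that contains every separable Banach-Lie group?
\end{question}

\section{The least density of a universal group}

We finish by showing that our lower bound on the density is attained.

\begin{thm}\label{least}
There is a Banach-Lie group of density $2^{\aleph_0}$ that contains every separable Banach-Lie group as a closed Lie subgroup. No Banach-Lie group of smaller density has this property.
\end{thm}

\begin{proof}
The second assertion follows from Theorem \ref{main}, so it suffices to construct such a group of density at most $2^{\aleph_0}$.

A separable Banach-Lie group is Polish, and so is isomorphic to a closed subgroup of the universal Polish group of \cite{U}. Moreover, continuous morphisms between Banach-Lie groups are analytic. Hence there is a family $(G_i)_{i\in I}$, with $|I|\leq 2^{\aleph_0}$, which represents all separable Banach-Lie groups up to isomorphism.

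On the Lie algebra $\g_i$ of $G_i$, choose a norm with $\|[x,y]\|\leq\|x\|\|y\|$. The Campbell-Hausdorff series $x*y$ then converges for $\|x\|,\|y\|<\frac14$. After multiplying the norm by a large constant, we may also assume that $\exp$ is injective on the open unit ball of $\g_i$ and that $\exp x\exp y=\exp(x*y)$ for $\|x\|,\|y\|<\frac14$. Let $\g$ be the $c_0$-sum of the algebras $\g_i$. It is a Banach-Lie algebra satisfying the same norm inequality. Define
$$\Exp:\g\to\prod_iG_i,\qquad\Exp((x_i)_i):=(\exp x_i)_i.$$
Then $\Exp$ is injective on the open unit ball, and $\Exp x\Exp y=\Exp(x*y)$ for $\|x\|,\|y\|<\frac14$.

Let $G$ be the set of all elements of $\prod_iG_i$ that agree, in all but finitely many coordinates, with $\Exp x$ for some $x\in\g$. Here $\|x\|$ can be made as small as we like by replacing finitely many coordinates of $x$ by $0$. It follows that $G$ is a subgroup. If $g=(g_i)_i\in G$, then the adjoint operators of the elements $g_i$ on the algebras $\g_i$ are uniformly bounded, since that of $\exp x_i$ has norm at most $e^{\|x_i\|}$. So there is a bounded operator $A_g$ on $\g$ with $g(\Exp x)g^{-1}=\Exp(A_gx)$ for all $x\in\g$.

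Thus, in the chart given by $\Exp$, the multiplication, the inversion and every inner automorphism of $G$ are analytic near the identity. By \cite[Chapter III, \S1, no.~9, Proposition 18]{Bo}, these conditions give $G$ the structure of a Banach-Lie group for which $\Exp$ is a local diffeomorphism at $0$.

The inclusion $G_i\to G$ and the projection $G\to G_i$ are bounded linear maps in exponential coordinates, and their composition is the identity of $G_i$. So $G_i$ is a closed Lie subgroup of $G$. Finally, every $g\in G$ can be written as $h\Exp x$, where $h$ has finite support and $\|x\|$ is arbitrarily small. The elements of finite support are therefore dense in $G$. They form a union of at most $2^{\aleph_0}$ separable subgroups, whence $\dens(G)\leq 2^{\aleph_0}$.
\end{proof}

\end{document}
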